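\documentclass[11pt]{amsart}

\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\setlist[enumerate,1]{label=\upshape(\roman*),ref=(\roman*)}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{prob}[theo]{Problem}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\rand}{{\rm rand}}

\title{The Ramsey multiplicity of large complete hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How small can the proportion of monochromatic $t$-cliques be in a red-blue colouring of a large complete $k$-uniform hypergraph? A random colouring gives $2^{1-\binom tk}$. For graphs, R\"odl conjectured that the minimum is smaller than this by a factor which tends to infinity with $t$, but only a constant factor is known.

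We prove the analogue of R\"odl's conjecture for every uniformity $k\geq 3$ and every number of colours. The main case is that of triples in two colours, where we beat the random colouring by a factor of $e^{\Omega(t^2)}$. The same saving holds for every $3$-uniform hypergraph on $t$ vertices with a positive density of tetrahedra. The conjecture for graphs remains open.
\end{abstract}

\maketitle

\section{Introduction}

Ramsey's theorem implies that, however the edges of a large complete graph are coloured red and blue, a positive proportion of its copies of $K_t$ are monochromatic. In 1959, Goodman~\cite{Goodman} determined the least possible proportion for $t=3$, which is asymptotically the one given by a random colouring. Erd\H{o}s~\cite{Erdos} conjectured that random colourings are optimal for every $t$, and Thomason~\cite{Thomason89} disproved this for all $t\geq4$. However, Thomason's colourings gain only a constant factor on a quantity of order $2^{-\binom t2}$. R\"odl conjectured that the gain can be made arbitrarily large by taking $t$ large (see~\cite{FranekRodl}, and~\cite{EvenZoharFeinstein} for a recent account).

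In this paper, we study this question for $k$-uniform hypergraphs, or \emph{$k$-graphs}. We write $K_n^{(k)}$ for the complete $k$-graph on $n$ vertices. Given a $k$-graph $H$ with at least one edge and an integer $q\geq2$, let $c_q(H,n)$ be the minimum, over all $q$-colourings of the edges of $K_n^{(k)}$, of the proportion of copies of $H$ which are monochromatic. The \emph{Ramsey multiplicity constant} of $H$ and the \emph{random bound} are
$$
c_q(H)\coloneqq\lim_{n\to\infty}c_q(H,n)
\quad\text{and}\quad
\rand_q(H)\coloneqq q^{1-e(H)}.
$$
The limit exists and is at most $\rand_q(H)$ (see Proposition~\ref{pr:basic}).

\begin{prob}\label{prob:main}
Let $k,q\geq2$. Is it true that
$$
\lim_{t\to\infty}\frac{c_q(K_t^{(k)})}{\rand_q(K_t^{(k)})}=0\,?
$$
\end{prob}

R\"odl's conjecture is the case $k=q=2$, which we do not resolve. We give a positive answer for all $k\geq3$ and $q\geq2$.

\subsection{Main results}

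Our first result concerns triples in two colours. As we explain in Section~\ref{sec:hyper}, this is the hypergraph case in which random colourings are hardest to beat.

\begin{restatable}{theo}{Triples}\label{th:triples}
There is an absolute constant $c>0$ such that, for all $t\geq4$,
$$
c_2(K_t^{(3)})\leq e^{-ct^2}\cdot 2^{1-\binom t3}.
$$
\end{restatable}

The proof gives $c=2^{-72}$, and we have not tried to optimise this value. A \emph{tetrahedron} is a copy of $K_4^{(3)}$. All that we use about $K_t^{(3)}$ is that it contains many tetrahedra.

\begin{restatable}{theo}{Dense}\label{th:dense}
For all $q\geq2$ and $\alpha\in(0,1]$ there is $c>0$ such that the following holds. If $H$ is a $3$-graph with $t\geq4$ vertices and at least $\alpha\binom t4$ tetrahedra, then
$$
c_q(H)\leq e^{-ct^2}\cdot\rand_q(H).
$$
\end{restatable}

For example, Theorem~\ref{th:dense} applies with $\alpha=\frac1{17}$ to almost all $3$-graphs on $t$ vertices. It would not be enough to assume that $H$ has positive edge density, since repeated use of Jensen's inequality shows that $c_q(H)=\rand_q(H)$ when $H$ is a complete tripartite $3$-graph.

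The next theorem completes our answer to Problem~\ref{prob:main} for hypergraphs.

\begin{restatable}{theo}{Higher}\label{th:higher}
For all $k\geq3$ and $q\geq2$ there is $c>0$ such that, for all sufficiently large $t$,
$$
c_q(K_t^{(k)})\leq e^{-ct^{k-1}}\cdot q^{1-\binom tk}.
$$
\end{restatable}

All three theorems are deduced from one construction, which is a random colouring of triples with weak dependencies between the colours. It works at any density and does not depend on the particular $3$-graph being counted. We say that a subgraph is \emph{red} if all of its edges are red, and similarly for \emph{blue}.

\begin{restatable}{theo}{Colouring}\label{th:colouring}
Let $p\in(0,1)$ and $\alpha\in(0,1]$, and put $\rho\coloneqq\min\{p,1-p\}$ and $\gamma\coloneqq2^{-59}\alpha^9\rho^{12}$. For all $n\geq t\geq4$, there is a probability distribution on the red-blue colourings of $K_n^{(3)}$ with the following property. For every subgraph $H$ of $K_n^{(3)}$ with at most $t$ vertices, both of the ratios
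$$
\frac{\P(H\text{ is red})}{p^{e(H)}}
\quad\text{and}\quad
\frac{\P(H\text{ is blue})}{(1-p)^{e(H)}}
$$
are at most $\exp(\alpha^3\gamma t^2)$. Moreover, if $H$ contains at least $\alpha\binom t4$ tetrahedra, then both are at most $\exp(-\gamma t^2/2)$.
\end{restatable}

In this colouring, the red link of each vertex is distributed exactly as the binomial random graph $G_{n-1,p}$ (see Proposition~\ref{pr:links}). So the saving is not inherited from a good colouring of graphs. It comes from the way in which different links fit together.

Before turning to the proofs, we describe what is known about Problem~\ref{prob:main} and the earlier constructions which are closest to ours.

\section{Ramsey multiplicity and random colourings}\label{sec:related}

\subsection{Graphs}

Jagger, \v{S}\v{t}ov\'i\v{c}ek and Thomason~\cite{JST} proved that $c_2(H)<\rand_2(H)$ for every graph $H$ which contains $K_4$. They also obtained the bound
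$$
c_2(K_t)\leq0.835\cdot2^{1-\binom t2}
$$
for large $t$, which is still the best one available in this range~\cite{EvenZoharFeinstein}. For $t\in\{4,5\}$ there has been a long series of computer-assisted constructions, including those of Franek and R\"odl~\cite{FranekRodl}, Thomason~\cite{Thomason97}, Parczyk, Pokutta, Spiegel and Szab\'o~\cite{PPSS}, and Even-Zohar and Feinstein~\cite{EvenZoharFeinstein}. In the other direction, Conlon~\cite{Conlon} showed that $c_2(K_t)\geq C^{-(1+o(1))t^2}$, where $C\approx2.18$.

With three or more colours, algebraic colourings do much better than random ones. This was discovered for Ramsey numbers by Conlon and Ferber~\cite{ConlonFerber}. Recently, Brada\v{c}~\cite{Bradac} constructed large $K_t$-free graphs in which only a $2^{-t^2/2+O(t)}$ proportion of the $t$-sets are independent. Overlaying $q-1$ random copies of such a graph gives $c_q(K_t)\leq2^{-(q-1)t^2/2+O(t)}$ for fixed $q$, which answers Problem~\ref{prob:main} for $k=2$ and $q\geq3$. In view of Theorem~\ref{th:higher}, R\"odl's original conjecture is therefore the only case of the problem which remains.

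\subsection{Hypergraphs}\label{sec:hyper}

For $k\geq4$, the stepping-up construction of Erd\H{o}s and Hajnal (see~\cite{EHR}) gives far better lower bounds on the Ramsey number of $K_t^{(k)}$ than a random colouring does. The same is true for $k=3$ with four colours and, by a result of Conlon, Fox and Sudakov~\cite{CFS}, with three colours. In these cases one expects the random bound on the multiplicity to be far from the truth as well. For triples in two colours, stepping up gives no such improvement, and we are not aware of any earlier bound in which the ratio in Problem~\ref{prob:main} tends to zero.

Taking $\alpha=1/\binom t4$ in Theorem~\ref{th:dense} shows that $c_q(H)<\rand_q(H)$ whenever $H$ contains a tetrahedron. We claim no novelty for this qualitative statement, which needs only a single small perturbation of the random colouring. Perturbation arguments for fixed hypergraphs appear, for instance, in the work of Conlon, Lee and Sidorenko~\cite{CLS}. Our concern is the size of the saving when $H$ is large.

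\subsection{Related constructions}

Ma, Shen and Xie~\cite{MSX} used high-dimensional random geometric graphs to improve the lower bound for off-diagonal Ramsey numbers, and Hunter, Milojevi\'c and Sudakov~\cite{HMS} gave a Gaussian version of their argument. We borrow from these papers the idea of adding up the weak correlations produced by about $t^2$ independent coordinates. In their setting, the leading correlation comes from triangles. A triangle has an odd number of edges, so this correlation makes cliques rarer in one colour and more common in the other. In our setting it comes from tetrahedra, which have an even number of edges, and both colours can benefit at once.

Several other ingredients have a long history. Expanding the number of monochromatic cliques over subgraphs with an even number of edges is central to~\cite{JST,Thomason97}. Multiplying the signs of the three pairs in a triple is the usual construction of a two-graph~\cite{Seidel}, and our signs are a variant of this. The resulting sum over cycles is a high-temperature expansion of the kind used for lattice gauge models~\cite{Wegner}. Finally, updating probabilities by many small random linear factors is familiar from stochastic localisation~\cite{Eldan}. We need no results from these papers, and our proofs are self-contained.

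\section{Preliminaries}\label{sec:prelim}

\subsection{Organisation and proof ideas}

The present section fixes notation and reduces upper bounds on $c_q(H)$ to the construction of suitable random red-blue colourings.

In Section~\ref{sec:signs}, we give each triple a random sign in such a way that the product of the four signs on a tetrahedron has negative expectation. Suppose that we use these signs to change the probability that each triple is red by $\delta/t$, where $\delta$ is a small constant. The tetrahedra then reduce the probability that a given $t$-set is monochromatic by a proportion of order $\delta^4$. A counting argument (Lemma~\ref{lm:circuits}) shows that all other configurations together contribute only $O(\delta^6)$, uniformly in $t$. So one perturbation saves a constant factor.

In Section~\ref{sec:colouring}, we prove Theorem~\ref{th:colouring} by making $t^2$ perturbations in succession, with independent signs. The probability attached to a triple performs a random walk with steps of size at most $\delta/t$, so it typically moves by only $O(\delta)$ in total. The savings, on the other hand, multiply. Since the events we are estimating have probability $e^{-\Theta(t^3)}$, we need most of the walks to stay close to their starting point outside an event of even smaller probability. This is Lemma~\ref{lm:good}.

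Section~\ref{sec:cliques} contains the deductions of Theorems~\ref{th:triples}, \ref{th:dense} and~\ref{th:higher}.

\subsection{Notation}

The vertex set of $K_n^{(k)}$ is $[n]=\{1,\ldots,n\}$ with its usual order, and $\binom Sk$ is the collection of $k$-element subsets of a set $S$. We write $uv$ and $uvw$ for pairs and triples, and we identify a hypergraph with its set of edges where convenient. Empty products are equal to $1$.

\subsection{Inequalities}

We use the following elementary estimates.
\begin{itemize}
\item For all real $x$ we have $1+x\leq e^x$. In particular, $e^{-1/36}\geq\frac{35}{36}$, and so $e^{1/36}-1\leq\frac1{35}$.
\item For $|x|\leq\frac12$ we have $\ln(1+x)\geq x-x^2$, that is,
\begin{equation}\label{eq:exp}
e^x\leq(1+x)e^{x^2}.
\end{equation}
\item For all integers $t\geq4$ we have
\begin{equation}\label{eq:binom}
\binom t3\geq\frac{t^2}4\quad\text{and}\quad\binom t4\geq\frac{t^4}{256}.
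\end{equation}
\end{itemize}

\subsection{General results}

The following proposition is standard.

\begin{prop}\label{pr:basic}
Let $H$ be a $k$-graph with $t$ vertices and at least one edge, and let $q\geq2$.
\begin{enumerate}
\item\label{it:limit} The limit $c_q(H)$ exists.
\item\label{it:random} Let $\theta>0$ and $p\coloneqq1/q$. Suppose that, for every $n\geq t$, there is a random red-blue colouring of $K_n^{(k)}$ in which each copy of $H$ is red with probability at most $\theta p^{e(H)}$ and blue with probability at most $\theta(1-p)^{e(H)}$. Then $c_q(H)\leq\theta\cdot\rand_q(H)$.
\end{enumerate}
In particular, $c_q(H)\leq\rand_q(H)$.
\end{prop}

\begin{proof}
For $n\geq t$, the proportion of monochromatic copies of $H$ in a colouring of $K_{n+1}^{(k)}$ is the average of the corresponding proportions in its $n$-vertex subsets. So $c_q(H,n)$ is non-decreasing in $n$. It is at most $1$, which proves~\ref{it:limit}.

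For~\ref{it:random}, give every red edge colour $1$, and give the blue edges independent uniformly random colours from $\{2,\ldots,q\}$. Since $(1-p)/(q-1)=1/q$, a given copy of $H$ is monochromatic in a given colour with probability at most $\theta q^{-e(H)}$. Thus the expected proportion of monochromatic copies is at most $\theta q^{1-e(H)}$, and some colouring does at least this well. Colouring the edges independently shows that we may always take $\theta=1$.
\end{proof}

\section{Cycles and random signs}\label{sec:signs}

The aim of this section is to prove Lemma~\ref{lm:round}, which describes the effect of one perturbation.

\subsection{Counting cycles}

\begin{defn}[Cycles and circuits]
The \emph{boundary} $\partial F$ of a set $F$ of triples is the graph formed by the pairs which lie in an odd number of members of $F$. We call $F$ a \emph{cycle} if $\partial F=\emptyset$. A \emph{circuit} is a nonempty cycle which has no nonempty proper subset that is a cycle.
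\end{defn}

\begin{fact}\label{fact:cycles}
Let $F$ be a cycle.
\begin{enumerate}
\item\label{it:union} $F$ is a union of pairwise disjoint circuits.
\item\label{it:small} $|F|$ is even. Moreover, $F$ is empty, or a tetrahedron, or has at least six triples.
\end{enumerate}
\end{fact}

\begin{proof}
A nonempty cycle contains a circuit, and deleting this circuit leaves a cycle. So~\ref{it:union} follows by induction.

For~\ref{it:small}, each pair lies in an even number of members of $F$, and these numbers add up to $3|F|$. Hence $|F|$ is even. Now let $uvw\in F$. Each of its pairs lies in another member of $F$, so $F$ contains triples $uvx$, $uwy$ and $vwz$ with $x,y,z\notin\{u,v,w\}$. Thus $|F|\geq4$. If $|F|=4$, then covering $ux$ and $vx$ a second time forces $y=x$ and $z=x$.
\end{proof}

A direct exploration of a circuit with $m$ triples gives a bound of order $t^{m+2}$ on the number of such circuits. We need to remove the factor $t^2$, and we do so by showing that the last two triples are almost determined by the others.

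\begin{lemma}\label{lm:circuits}
Let $S$ be a set of size $t$. For every $m\geq4$, at most $t^m/3$ circuits in $\binom S3$ have exactly $m$ triples. Consequently,
\begin{equation}\label{eq:cyclesum}
\sum_{F}(2t)^{-|F|}\leq e^{1/36},
\end{equation}
where the sum is over all cycles $F\subseteq\binom S3$, including the empty one.
\end{lemma}

\begin{proof}
Fix a linear order on $\binom S2$, and let $F$ be a circuit with $m$ triples. We list distinct members $f_1,\ldots,f_{m-2}$ of $F$ as follows. Choose $f_1$ arbitrarily. Suppose that $f_1,\ldots,f_i$ have been chosen, where $i<m-2$. Since $F$ is a circuit, $\partial\{f_1,\ldots,f_i\}$ is nonempty. Let $e$ be its first pair. As $e\notin\partial F$, some member of $F\setminus\{f_1,\ldots,f_i\}$ contains $e$, and we let $f_{i+1}$ be such a member. The pair $e$ is determined by $f_1,\ldots,f_i$, so at most $\binom t3t^{m-3}$ different lists arise as $F$ varies.

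Let $g$ and $h$ be the two remaining members of $F$. The list determines the graph
$$
\partial\{g,h\}=\partial\{f_1,\ldots,f_{m-2}\}.
$$
If $|g\cap h|=2$, then this graph is a quadrilateral, and $\{g,h\}$ is determined by the choice of one of its two diagonals. Otherwise the graph has six edges, and $g$ and $h$ are its only triangles. So each list arises from at most two circuits, and the number of circuits is at most $2\binom t3t^{m-3}\leq t^m/3$.

For the second assertion, Fact~\ref{fact:cycles} gives
$$
\sum_F(2t)^{-|F|}\leq\prod_{C}\left(1+(2t)^{-|C|}\right)
\leq\exp\Biggl(\frac13\sum_{\substack{m\geq4\\ m\text{ even}}}2^{-m}\Biggr)=e^{1/36},
$$
where the product is over all circuits $C\subseteq\binom S3$.
\end{proof}

\subsection{Signs which are negative on tetrahedra}

If each pair receives a single sign, and each triple receives the product of the signs of its pairs, then the product around every tetrahedron is $+1$. This is the wrong sign for our purposes. We instead give each pair three negatively correlated signs, one for each position that it can occupy in a triple.

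\begin{defn}[Random signing]\label{def:signing}
Independently for each $e\in\binom{[n]}2$, choose $\xi_e=(\xi_e^{(1)},\xi_e^{(2)},\xi_e^{(3)})$ uniformly from the six non-constant vectors in $\{-1,1\}^3$. A \emph{random signing} is the function $s\colon\binom{[n]}3\to\{-1,1\}$ given by
$$
s(uvw)\coloneqq\xi_{uv}^{(1)}\,\xi_{uw}^{(2)}\,\xi_{vw}^{(3)}\quad\text{for all }u<v<w.
$$
For a set $F$ of triples, we write $s(F)\coloneqq\prod_{f\in F}s(f)$.
\end{defn}

\begin{lemma}\label{lm:moments}
Let $s$ be a random signing and let $F\subseteq\binom{[n]}3$.
\begin{enumerate}
\item\label{it:sym} The functions $s$ and $-s$ have the same distribution.
\item If $F$ is not a cycle, then $\E\,s(F)=0$.
\item If $F$ is a tetrahedron, then $\E\,s(F)=-\frac1{27}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Negating any fixed collection of the vectors $\xi_e$ preserves their joint distribution. Negating all of them replaces $s$ by $-s$, which proves the first part. Negating a single $\xi_e$ with $e\in\partial F$ replaces $s(F)$ by $-s(F)$, which proves the second.

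For the third part, let the vertices of $F$ be $u<v<w<x$. Then
\begin{align*}
s(F)&=\bigl(\xi_{uv}^{(1)}\xi_{uw}^{(2)}\xi_{vw}^{(3)}\bigr)
\bigl(\xi_{uv}^{(1)}\xi_{ux}^{(2)}\xi_{vx}^{(3)}\bigr)
\bigl(\xi_{uw}^{(1)}\xi_{ux}^{(2)}\xi_{wx}^{(3)}\bigr)
\bigl(\xi_{vw}^{(1)}\xi_{vx}^{(2)}\xi_{wx}^{(3)}\bigr)\\
&=\bigl(\xi_{uw}^{(1)}\xi_{uw}^{(2)}\bigr)
\bigl(\xi_{vw}^{(1)}\xi_{vw}^{(3)}\bigr)
\bigl(\xi_{vx}^{(2)}\xi_{vx}^{(3)}\bigr).
\end{align*}
The last three factors are independent. Two given coordinates agree in exactly two of the six non-constant vectors, so each factor has expectation $-\frac13$.
\end{proof}

We now combine Lemmas~\ref{lm:circuits} and~\ref{lm:moments}. The weights in the next lemma are arbitrary subject to a bound on their size, which will allow them to depend on earlier perturbations.

\begin{lemma}\label{lm:round}
Let $s$ be a random signing, let $S\subseteq[n]$ have size $t\geq4$, and let $0<\delta\leq\frac12$. For each $f\in\binom S3$, let $w_f$ be a real number with $|w_f|\leq\delta/t$. Then the following hold, where $f$ ranges over $\binom S3$ and $K$ ranges over the tetrahedra in $\binom S3$.
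\begin{enumerate}
\item\label{it:crude} $\displaystyle\Bigl|\E\prod_f(1+w_fs(f))-1\Bigr|\leq e^{1/36}-1$.
\item\label{it:fine} $\displaystyle\E\prod_f(1+w_fs(f))\leq1-\frac1{27}\sum_K\prod_{f\in K}w_f+2\delta^6$.
\item\label{it:mgf} $\displaystyle\E\exp\Bigl(\sum_fw_fs(f)\Bigr)\leq\exp\Bigl(\frac1{36}+\sum_fw_f^2\Bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expanding the product and applying Lemma~\ref{lm:moments}, we obtain
\begin{equation}\label{eq:expand}
\E\prod_f(1+w_fs(f))=\sum_F\E\,s(F)\prod_{f\in F}w_f,
\end{equation}
where the sum is over the cycles $F\subseteq\binom S3$. The empty cycle contributes $1$, and the term for $F$ has absolute value at most $(\delta/t)^{|F|}\leq(2t)^{-|F|}$. So~\ref{it:crude} follows from~\eqref{eq:cyclesum}.

The tetrahedra contribute exactly $-\frac1{27}\sum_K\prod_{f\in K}w_f$ to~\eqref{eq:expand}. By Fact~\ref{fact:cycles}\ref{it:small}, every other nonempty cycle has at least six triples. Since $2\delta\leq1$, these cycles contribute at most
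$$
\sum_{|F|\geq6}(2\delta)^{|F|}(2t)^{-|F|}\leq(2\delta)^6\left(e^{1/36}-1\right)\leq\frac{64}{35}\delta^6\leq2\delta^6.
$$
This proves~\ref{it:fine}.

Finally, \eqref{eq:exp} and $s(f)^2=1$ imply that
$$
\exp\Bigl(\sum_fw_fs(f)\Bigr)\leq\exp\Bigl(\sum_fw_f^2\Bigr)\prod_f(1+w_fs(f)).
$$
Taking expectations and using~\ref{it:crude} gives~\ref{it:mgf}.
\end{proof}

\section{The random colouring}\label{sec:colouring}

This section is devoted to Theorem~\ref{th:colouring}, which we state again.

\Colouring*

Throughout the section, $p,\alpha,\rho,\gamma,n$ and $t$ are as in the theorem. Set
$$
\delta\coloneqq2^{-10}\alpha^2\rho^2,\qquad y\coloneqq\frac1{\alpha\rho}\qquad\text{and}\qquad T\coloneqq\binom t3.
$$
Then $y\geq2$, and
\begin{equation}\label{eq:constants}
\gamma=2^{-19}\alpha\rho^4\delta^4,\qquad2\delta^6=\alpha^3\gamma\qquad\text{and}\qquad\gamma\geq y^{-71}.
\end{equation}

\subsection{The construction}

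Let $s_1,\ldots,s_{t^2}$ be independent random signings. For each triple $f$, put $P_0(f)\coloneqq p$ and
\begin{equation}\label{eq:update}
P_{j+1}(f)\coloneqq P_j(f)+\frac\delta t\,P_j(f)\bigl(1-P_j(f)\bigr)s_{j+1}(f)\quad\text{for }0\leq j<t^2.
\end{equation}
This recursion can be written in either of the forms
\begin{align}
P_{j+1}(f)&=P_j(f)\Bigl(1+\frac\delta t\bigl(1-P_j(f)\bigr)s_{j+1}(f)\Bigr),\label{eq:red}\\
1-P_{j+1}(f)&=\bigl(1-P_j(f)\bigr)\Bigl(1-\frac\delta tP_j(f)s_{j+1}(f)\Bigr).\label{eq:blue}
\end{align}
It follows by induction that $P_j(f)\in(0,1)$ for all $j$. Having chosen all the signings, we colour the triples independently, making $f$ red with probability $P_{t^2}(f)$ and blue otherwise.

Given a set $H$ of triples, let
$$
Y_j(H)\coloneqq\prod_{f\in H}P_j(f).
$$
Thus $Y_0(H)=p^{e(H)}$ and $\P(H\text{ is red})=\E\,Y_{t^2}(H)$. We write $\E_j$ for expectation conditional on $s_1,\ldots,s_j$. By~\eqref{eq:red},
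\begin{equation}\label{eq:step}
\E_j\,Y_{j+1}(H)=Y_j(H)\cdot\E_j\prod_{f\in H}\bigl(1+w_fs_{j+1}(f)\bigr),
\quad\text{where }w_f\coloneqq\frac\delta t\bigl(1-P_j(f)\bigr).
\end{equation}
The weights $w_f$ lie in $[0,\delta/t]$ and are fixed by the conditioning, whereas $s_{j+1}$ is still a random signing. So if the triples of $H$ lie in a set $S$ of size $t$, we can apply Lemma~\ref{lm:round} to the last factor of~\eqref{eq:step}, taking $w_f\coloneqq0$ for $f\in\binom S3\setminus H$.

The following observation, mentioned in the introduction, is not needed for the theorem.

\begin{prop}\label{pr:links}
If a set $H$ of triples contains no nonempty cycle, then its members are red independently, each with probability $p$. In particular, this holds for the set of all triples containing a given vertex.
\end{prop}

\begin{proof}
Let $F\subseteq H$. Expanding the product in~\eqref{eq:step} and using Lemma~\ref{lm:moments}, we see that $\E_j\,Y_{j+1}(F)=Y_j(F)$ for all $j$. So $\P(F\text{ is red})=p^{|F|}$ for every $F\subseteq H$, which is the first assertion. If all members of a set $F$ of triples contain $u$, and $uvw\in F$, then $vw\in\partial F$. This gives the second.
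\end{proof}

\subsection{Multiplying the savings}

Fix a set $S\subseteq[n]$ of size $t$. The saving given by Lemma~\ref{lm:round}\ref{it:fine} is lost if too many of the weights in~\eqref{eq:step} are close to zero, which motivates the next definition.

\begin{defn}[Heavy triples and good times]
A triple $f\in\binom S3$ is \emph{heavy at time $j$} if $P_j(f)>p+\rho/2$. The time $j$ is \emph{good} if fewer than $\alpha T/8$ triples of $\binom S3$ are heavy at time $j$.
\end{defn}

\begin{lemma}\label{lm:good}
The probability that some $j\in\{0,\ldots,t^2-1\}$ is not good is at most $e^{-125yT}$.
\end{lemma}

We first show how the theorem follows from this lemma.

\begin{proof}[Proof of Theorem~\ref{th:colouring}]
By~\eqref{eq:blue}, the functions $1-P_j$ satisfy~\eqref{eq:red} with initial value $1-p$ and signs $-s_j$. These signs are again independent random signings by Lemma~\ref{lm:moments}\ref{it:sym}, and none of $\rho,\gamma,\delta$ changes when $p$ is replaced by $1-p$. So it suffices to bound the probability that $H$ is red.

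Let $S\subseteq[n]$ be a set of size $t$ containing $V(H)$, and write $Y_j\coloneqq Y_j(H)$. The weights in~\eqref{eq:step} are non-negative, so Lemma~\ref{lm:round}\ref{it:fine} and~\eqref{eq:constants} give
$$
\E_j\,Y_{j+1}\leq(1+2\delta^6)Y_j=(1+\alpha^3\gamma)Y_j.
$$
Hence $\E\,Y_{t^2}\leq\exp(\alpha^3\gamma t^2)p^{e(H)}$, which is the first assertion.

Now suppose that $H$ contains at least $\alpha\binom t4$ tetrahedra. We claim that
\begin{equation}\label{eq:saving}
\E_j\,Y_{j+1}\leq(1-\gamma)Y_j\quad\text{whenever $j$ is good.}
\end{equation}
Indeed, each triple of $\binom S3$ lies in at most $t-3$ tetrahedra of $H$. So if $j$ is good, then at most $\frac\alpha8T(t-3)=\frac\alpha2\binom t4$ tetrahedra of $H$ contain a heavy triple. If $f\in H$ is not heavy, then $1-P_j(f)\geq1-p-\rho/2\geq\rho/2$, and so $w_f\geq\delta\rho/(2t)$. Using~\eqref{eq:binom} and~\eqref{eq:constants}, we deduce that
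$$
\frac1{27}\sum_K\prod_{f\in K}w_f
\geq\frac1{27}\cdot\frac\alpha2\cdot\frac{t^4}{256}\cdot\Bigl(\frac{\delta\rho}{2t}\Bigr)^4
\geq2^{-18}\alpha\rho^4\delta^4=2\gamma.
$$
Since $2\delta^6\leq\gamma$, the claim follows from~\eqref{eq:step} and Lemma~\ref{lm:round}\ref{it:fine}.

Let $I_j$ be the indicator of the event that all of the times $0,\ldots,j-1$ are good, where $I_0=1$. Then $I_{j+1}$ is determined by $s_1,\ldots,s_j$ and $I_{j+1}\leq I_j$. Therefore
$$
\E(Y_{j+1}I_{j+1})=\E(I_{j+1}\cdot\E_j\,Y_{j+1})
\stackrel{\eqref{eq:saving}}{\leq}(1-\gamma)\E(Y_jI_{j+1})\leq(1-\gamma)\E(Y_jI_j),
$$
and so $\E(Y_{t^2}I_{t^2})\leq e^{-\gamma t^2}p^{e(H)}$. As $Y_{t^2}\leq1$, Lemma~\ref{lm:good} now implies that
\begin{equation}\label{eq:total}
\P(H\text{ is red})\leq e^{-\gamma t^2}p^{e(H)}+e^{-125yT}.
\end{equation}

It remains to absorb the second term. We have $p^{e(H)}\geq\rho^T\geq e^{-T/\rho}\geq e^{-yT}$. Also, \eqref{eq:constants} and $t\geq4$ give $\gamma\geq e^{-71y}\geq e^{-30yt^2}$. Since $T\geq t^2/4$ and $y\geq\gamma$, it follows that
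$$
e^{-125yT}\leq p^{e(H)}e^{-124yT}\leq p^{e(H)}e^{-31yt^2}\leq\gamma e^{-\gamma t^2}p^{e(H)}.
$$
Substituting into~\eqref{eq:total}, we conclude that
\[
\P(H\text{ is red})\leq(1+\gamma)e^{-\gamma t^2}p^{e(H)}\leq e^{-\gamma t^2/2}p^{e(H)}.\qedhere
\]
\end{proof}

We end the section with the proof of the lemma.

\begin{proof}[Proof of Lemma~\ref{lm:good}]
For $A\subseteq\binom S3$, let
$$
X_j(A)\coloneqq\frac2\delta\sum_{f\in A}\bigl(P_j(f)-p\bigr).
$$
Then $X_0(A)=0$, and~\eqref{eq:update} shows that
$$
X_{j+1}(A)-X_j(A)=\sum_{f\in A}w'_fs_{j+1}(f),
\quad\text{where }w'_f\coloneqq\frac2tP_j(f)\bigl(1-P_j(f)\bigr)\in\Bigl[0,\frac1{2t}\Bigr].
$$
We apply Lemma~\ref{lm:round}\ref{it:mgf} conditionally on $s_1,\ldots,s_j$, with $\frac12$ in place of $\delta$ and with weight zero on the triples outside $A$. This gives
$$
\E_j\,e^{X_{j+1}(A)}\leq e^{X_j(A)}\exp\Bigl(\frac1{36}+\frac T{4t^2}\Bigr).
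$$
Thus, for every $j\leq t^2$, we have
\begin{equation}\label{eq:mgf}
\E\,e^{X_j(A)}\leq\exp\Bigl(\frac{t^2}{36}+\frac T4\Bigr)\stackrel{\eqref{eq:binom}}{\leq}e^T.
\end{equation}

If $j$ is not good, then the set $A$ of triples which are heavy at time $j$ satisfies
$$
X_j(A)\geq\frac2\delta\cdot\frac{\alpha T}8\cdot\frac\rho2=128yT.
$$
For a fixed choice of $j$ and $A$, Markov's inequality and~\eqref{eq:mgf} show that $X_j(A)\geq128yT$ with probability at most $e^{(1-128y)T}$. There are $2^T\leq e^T$ choices for $A$ and $t^2\leq4T\leq e^{4T}$ choices for $j$. So the probability in the lemma is at most $e^{(6-128y)T}$, which is at most $e^{-125yT}$ because $y\geq2$.
\end{proof}

\section{Cliques and dense hypergraphs}\label{sec:cliques}

\subsection{Triples}

We begin with Theorems~\ref{th:dense} and~\ref{th:triples}.

\Dense*

\begin{proof}
For each $n\geq t$, take the random colouring given by Theorem~\ref{th:colouring} with $p\coloneqq1/q$. Then $\rho=1/q$ and $\gamma=2^{-59}\alpha^9q^{-12}$. Every copy of $H$ in $K_n^{(3)}$ has $t$ vertices and at least $\alpha\binom t4$ tetrahedra. Hence Proposition~\ref{pr:basic}\ref{it:random} applies with $\theta\coloneqq\exp(-\gamma t^2/2)$, and we may take $c\coloneqq2^{-60}\alpha^9q^{-12}$.
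\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:triples}]
Apply Theorem~\ref{th:dense} with $H=K_t^{(3)}$, $q=2$ and $\alpha=1$. The constant obtained is $2^{-72}$.
\end{proof}

\subsection{Higher uniformities}

To prove Theorem~\ref{th:higher}, we use an independent copy of our colouring for each choice of the first $k-3$ vertices of an edge. Some of these copies see only a few vertices of a given clique and need not save anything. The first assertion of Theorem~\ref{th:colouring} ensures that they lose very little.

\Higher*

\begin{proof}
The case $k=3$ is contained in Theorem~\ref{th:dense}, so let $k\geq4$. Put $p\coloneqq1/q$ and $\alpha\coloneqq2^{-k-1}$, let $\gamma$ be as in Theorem~\ref{th:colouring}, and let $n\geq t$. For each $A\in\binom{[n]}{k-3}$, choose a colouring $\chi_A$ of $K_n^{(3)}$ from the distribution given by that theorem, independently for different $A$. We colour $e\in\binom{[n]}k$ with $\chi_A(e\setminus A)$, where $A$ consists of the $k-3$ smallest elements of $e$.

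Fix $S\in\binom{[n]}t$. For $A\in\binom S{k-3}$, let $H_A$ be the complete $3$-graph on $\{v\in S:v>\max A\}$. Then $\sum_Ae(H_A)=\binom tk$, and the clique on $S$ is red if and only if $H_A$ is red in $\chi_A$ for every $A$. These events are independent.

Call $A$ \emph{early} if it is contained in the set of the $\lfloor t/2\rfloor$ smallest elements of $S$. If $A$ is early, then $H_A$ has at least $t/2$ vertices. Since $t$ is large, $H_A$ then contains at least $\frac1{32}\binom t4\geq\alpha\binom t4$ tetrahedra, and the number of early sets is at least $2^{2-k}\binom t{k-3}$. We apply the second assertion of Theorem~\ref{th:colouring} to the early sets and the first assertion to the others. As $\alpha^3\leq2^{-k}$, this gives
\begin{align*}
\frac{\P(\text{the clique on $S$ is red})}{p^{\binom tk}}
&\leq\exp\left(\bigl(\alpha^3-2^{1-k}\bigr)\gamma t^2\binom t{k-3}\right)\\
&\leq\exp\left(-2^{-k}\gamma t^2\binom t{k-3}\right)\leq e^{-ct^{k-1}}
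\end{align*}
for some $c>0$ depending only on $k$ and $q$. The same calculation holds for blue, with $1-p$ in place of $p$. The result now follows from Proposition~\ref{pr:basic}\ref{it:random}.
\end{proof}

\section{Concluding remarks}

We have shown that, for every $k\geq3$, the proportion of monochromatic copies of $K_t^{(k)}$ in a random colouring exceeds the minimum by a factor which is superexponential in $t$. We finish with three questions which our method leaves open.

\subsection{The size of the saving}

Theorem~\ref{th:triples} does not change the leading term $t^3/6$ in the exponent of the random bound, and this is a limitation of the construction itself. Indeed, \eqref{eq:step} and Lemma~\ref{lm:round}\ref{it:crude} show that, in the colouring of Section~\ref{sec:colouring}, every $H$ with at most $t$ vertices is red with probability at least $(34/35)^{t^2}p^{e(H)}$.

\begin{prob}
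Is there $\varepsilon>0$ such that $c_2(K_t^{(3)})\leq2^{-(1+\varepsilon)\binom t3}$ for all sufficiently large $t$?
\end{prob}

\subsection{Hypergraphs with few tetrahedra}

Theorem~\ref{th:dense} gives a saving of $e^{\Omega(t^2)}$ when $H$ has a positive density of tetrahedra, whereas there is no saving at all when $H$ is complete tripartite. We do not know what happens in between.

\begin{prob}
Let $H_t$ be a $3$-graph with $t$ vertices, $\Omega(t^3)$ edges and $o(t^4)$ tetrahedra. Under what conditions does $c_2(H_t)/\rand_2(H_t)$ tend to zero as $t\to\infty$?
\end{prob}

\subsection{Graphs}

The main remaining question is R\"odl's conjecture itself.

\begin{prob}
Solve Problem~\ref{prob:main} for $k=q=2$.
\end{prob}

The recursion~\eqref{eq:update} makes sense for graphs, with the sign of an edge determined by random data attached to its two ends. What is missing is a substitute for Lemma~\ref{lm:moments}. The first term of the expansion now comes from triangles, and it has opposite signs in the two colours. The next comes from $4$-cycles, whose density in any symmetric kernel is non-negative. The gain in Thomason's colourings comes from denser subgraphs, and we do not see how to make such terms dominate in a perturbation small enough to be repeated many times.

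\end{document}
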